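\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Matroid strata in the Hilbert scheme of points on $\P^1$ via unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
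  The tropicalization of a homogeneous ideal remembers which sets of
  monomials are linearly dependent modulo the ideal. Silversmith
  proved that on the Hilbert scheme $(\P^1)^{[k]}$ these dependence
  conditions are cut out by Schur polynomials, scheme-theoretically
  and over any field.

  We give a short proof. The equations of the dependence loci and the
  Schur polynomials form two proportional lists, and neither list has
  a common factor, so they agree up to a constant. We close by
  recovering Silversmith's description of a family of edges in the
  $T$-graph of $(\A^2)^{[n]}$.
\end{abstract}
\maketitle

\section{Introduction}
Fix a field $\Bbbk$ and an integer $k\ge1$. A point of the Hilbert
scheme $(\P^1)^{[k]}\cong\P^k$ is an ideal $I$ generated by a nonzero
binary form of degree $k$. In each degree $d$, linear dependence
modulo $I$ makes the set $\Mon_d$ of monomials in $x,y$ into a
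matroid. This sequence of matroids is the \textit{tropicalization} of
$I$, and sorting ideals by tropicalization gives the \textit{matroid
  stratification} of $(\P^1)^{[k]}$.

The stratification is built from the \textit{dependence loci} $\D(U)$,
the closed subschemes along which a given set $U\subseteq\Mon_d$ is
dependent. It is enough to know them when $\abs{U}=k$ and $d=h+k-1$
with $h\ge1$. Such sets $U=U^{h,k}_\lambda$ are indexed by the
partitions $\lambda$ inside a $k\times h$ rectangle. Write $s_\lambda$
for the homogenized Schur polynomial in the roots
$[x_1:y_1],\ldots,[x_k:y_k]$ of the form, and put $e_0=y_1\cdots y_k$
and $e_k=x_1\cdots x_k$. Our purpose is to give a simpler proof of the
main theorem of \cite{Sil}:

\medskip

\noindent\textbf{Theorem \ref{thm:Schur}} (Silversmith)\textbf{.}
There is an equality of schemes
$\D(U^{h,k}_\lambda)=V(e_0^{h-\lambda_1}s_\lambda)$.

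\medskip

Thus the Schur polynomials in $k$ variables generate the matroid
stratification (Corollary \ref{cor:Strata}).

The idea is to treat all $\lambda$ at once. Evaluation at the roots
shows that the list of equations of the loci $\D(U^{h,k}_\lambda)$ is
proportional to the list $(e_0^{h-\lambda_1}s_\lambda)_\lambda$. The
first list has no common factor because every matroid has a basis. The
second has none because it contains $e_0^h$ and $e_k^h$. Hence the
ratio is a constant.

For completeness, Section \ref{sec:Edges} gives a direct proof of the
application in \cite{Sil}, which enumerates by binary necklaces the
torus orbits joining $(x^k,y^d)$ to $(x^d,y^k)$ in
$(\A^2)^{[dk]}$. The main theorem does not depend on that section.

\medskip

\noindent\textbf{Relation to other work.} The only earlier proof of
the full statement that we know is the original one
\cite[Theorem~3.7]{Sil}. It passes by duality from the universal
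quotient to the universal ideal, and writes the equation of
$\D(U^{h,k}_\lambda)$ as an $h\times h$ minor of a banded Toeplitz
matrix. It then matches the rows of this minor with the conjugate
partition by means of a lattice path, and applies the dual
Jacobi--Trudi identity. None of these steps occurs below, where Schur
polynomials enter only through their definition.

The closest argument to ours is that of Li and Yuan
\cite[Theorem~1.1 and Section~3]{LY}, in work on MDS codes. For a
\textit{monic} polynomial $g$, they identify the maximal minors of the
matrix of remainders $x^i\bmod g$ with Schur polynomials, by
multiplying it by the Vandermonde matrix of the roots. This gives
Theorem \ref{thm:Schur} on the chart $e_0\ne0$. The factor
$e_0^{h-\lambda_1}$ is invisible there, and finding it takes a further
argument, such as a second chart or a degree computation. Step 1 of
our proof shares with theirs the classical device of evaluating at the
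roots, which goes back at least to Macaulay (see
\cite[Section~6]{DJ}). Our contribution is Step 2, an application of
the standard fact that proportional primitive vectors over a
polynomial ring differ by a constant. It replaces both the remainder
calculation and the further argument at infinity. We need no chart and
no matrix for the quotient map, and we do not even need to know that
evaluation is invertible.

The bundles $\Q_d$ below are also known as Schwarzenberger
bundles. Raicu and Sam \cite{RS} explain their connection with Hermite
reciprocity, which is constructed from Schur polynomials in
\cite{AFPRW}. We do not use these results.

\section{The Hilbert scheme $(\P^1)^{[k]}$ and its dependence loci}
The definitions in this section and the next are those of \cite{Sil}.

\subsection{Coefficients and roots}
Define $e_0,\ldots,e_k\in\Bbbk[x_1,y_1,\ldots,x_k,y_k]$ by
\begin{align}\label{eq:Generic}
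  f:=\prod_{j=1}^k(y_jx-x_jy)=\sum_{i=0}^k(-1)^ie_i\,x^{k-i}y^i.
\end{align}
The fundamental theorem of symmetric polynomials \cite[I.2]{Mac}, in
homogeneous form, says that
$$S:=\Bbbk[e_0,\ldots,e_k]$$
is a polynomial ring in the $e_i$, and that its degree-$n$ part $S_n$
consists of the polynomials that are symmetric in the pairs
$(x_j,y_j)$ and homogeneous of degree $n$ in each pair. Reading the
$e_i$ as the signed coefficients of a binary form gives the usual
identifications $(\P^1)^{[k]}=\Proj S=\Sym^k\P^1$.

For each $d\ge0$, let $\Q_d$ be the universal quotient of the trivial
bundle with fiber $\Bbbk[x,y]_d$. Its fiber at a point $(g)$ with
values in a field $K\supseteq\Bbbk$ is $(K[x,y]/(g))_d$. It is a
vector bundle of rank $\min(d+1,k)$, and the monomials in $\Mon_d$ are
global sections that span every fiber.

\subsection{Dependence loci}
We always list a set of monomials by decreasing exponent of $x$.
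\begin{Def}
  For $U=\{u_1,\ldots,u_\ell\}\subseteq\Mon_d$, let $\sigma_U$ be the
  section $u_1\wedge\cdots\wedge u_\ell$ of $\bigwedge^\ell\Q_d$. The
  \textit{dependence locus} $\D(U)$ is the zero scheme of
  $\sigma_U$. Two points belong to the same \textit{matroid stratum}
  if they lie in exactly the same dependence loci.
\end{Def}
For $d<k$ the monomials form a basis of $\Q_d$, so every $\D(U)$ is
empty. In higher degrees one reduces to $k$-element sets, as in
\cite[Proposition~2.15]{Sil}. We include the proof.
\begin{prop}\label{prop:Reduce}
  Let $d\ge k$ and $U\subseteq\Mon_d$. Then $\D(U)$ is the
  scheme-theoretic intersection of the $\D(W)$ with
  $U\subseteq W\subseteq\Mon_d$ and $\abs{W}=k$.
\end{prop}
\begin{proof}
  If $\abs{U}>k$, then $\sigma_U=0$ and there are no such $W$, so both
  sides are the whole space. Let $\abs{U}\le k$. Each
  $\sigma_W=\pm\sigma_U\wedge\sigma_{W\setminus U}$ vanishes on
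  $\D(U)$. Conversely, near any point some $B\subseteq\Mon_d$ is a
  basis of $\Q_d$. There we write $\sigma_U=\sum_Cr_C\sigma_C$, summing
  over $C\subseteq B$ with $\abs{C}=\abs{U}$, so that the functions
  $r_C$ generate the ideal of $\D(U)$. Then
  $r_C\sigma_B=\pm\sigma_U\wedge\sigma_{B\setminus C}$, which is
  either zero or $\pm\sigma_W$ for one of our sets $W$. Since
  $\sigma_B$ generates $\bigwedge^k\Q_d$, each $r_C$ vanishes on the
  intersection.
\end{proof}

\section{Schur polynomials and the matroid stratification}

\subsection{The Schur polynomial of a set of monomials}
For a set $U=\{u_1,\ldots,u_k\}\subseteq\Mon_d$, put
$$a(U)=\det\bigl(u_i(x_j,y_j)\bigr)_{i,j=1}^k.$$
In particular $\Delta:=a(\Mon_{k-1})\ne0$ is the homogenized
Vandermonde determinant.
\begin{Def}
  For a partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_k\ge0)$ and
  an integer $h\ge\lambda_1$, let
  $$U^{h,k}_\lambda=\{x^{\lambda_i+k-i}y^{h-\lambda_i+i-1}:1\le i\le k\}\subseteq\Mon_{h+k-1}.$$
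  The \textit{homogenized Schur polynomial} of $\lambda$ is
  $s_\lambda=a(U^{\lambda_1,k}_\lambda)/\Delta$.
\end{Def}
This is the usual quotient of alternants \cite[I.3]{Mac}, made
homogeneous of degree $\lambda_1$ in each pair, so
$s_\lambda\in S_{\lambda_1}$. Each $k$-element subset of
$\Mon_{h+k-1}$ equals $U^{h,k}_\lambda$ for exactly one $\lambda$. (In
\cite{Sil} the exponents of $y$ are described as the positions of the
vertical steps along the rim of $\lambda$. The descriptions agree,
since the $i$th vertical step follows $h-\lambda_i$ horizontal steps
and $i-1$ vertical ones.)

Multiplying all monomials of $U$ by $y$ multiplies the $j$th column of
the matrix by $y_j$. Hence $a(yU)=e_0\,a(U)$, and likewise
$a(xU)=e_k\,a(U)$. For fixed $h$, we therefore have
\begin{align}\label{eq:t}
  t_\lambda:=\frac{a(U^{h,k}_\lambda)}{\Delta}=e_0^{h-\lambda_1}s_\lambda\in S,
  \qquad\quad t_\emptyset=e_0^h,\qquad\quad t_{(h,\ldots,h)}=e_k^h,
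\end{align}
the last two coming from the sets $y^h\Mon_{k-1}$ and $x^h\Mon_{k-1}$.

\subsection{The equations of the dependence loci}
\begin{thm}\label{thm:Schur}
  Let $\Bbbk$ be any field, let $h,k\ge1$, and let $\lambda$ be a
  partition with at most $k$ parts and $\lambda_1\le h$. Then
  $$\D(U^{h,k}_\lambda)=V(e_0^{h-\lambda_1}s_\lambda)$$
  as closed subschemes of $(\P^1)^{[k]}$.
\end{thm}
\begin{proof}
  Put $d=h+k-1$, and let $\lambda$ range over all partitions as in the
  statement. Like every line bundle on $\P^k$, the bundle
  $\bigwedge^k\Q_d$ is isomorphic to some $\O(n)$
  \cite[II.6.17]{Har}. Fix an isomorphism, so that each section
  $\sigma_{U^{h,k}_\lambda}$ becomes a form $\sigma_\lambda\in S_n$.
  It suffices to find $c\in\Bbbk^\times$ with
  $t_\lambda=c\,\sigma_\lambda$ for all $\lambda$.

  \medskip

  \noindent\textbf{Step 1.} \textit{The two lists are proportional.}
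  Let $K=\Bbbk(x_1,y_1,\ldots,x_k,y_k)$. The form $f$ of
  \eqref{eq:Generic} is a $K$-point of $(\P^1)^{[k]}$, at which $\Q_d$
  has fiber $Q=(K[x,y]/(f))_d$. Its homogeneous coordinates
  $(e_0,\ldots,e_k)$ identify the fiber $\bigwedge^kQ$ of $\O(n)$ with
  $K$, in such a way that the value of $\sigma_\lambda$ is just
  $\sigma_\lambda\in S\subseteq K$. Since $f(x_j,y_j)=0$ for all $j$,
  there is a $K$-linear map
  $$\ev:Q\to K^k,\qquad u\mapsto\bigl(u(x_1,y_1),\ldots,u(x_k,y_k)\bigr).$$
  Its top exterior power is a linear map $K\to K$ that sends
  $\sigma_\lambda$ to $a(U^{h,k}_\lambda)=\Delta\,t_\lambda$. So there
  is a single $c\in K$ with $t_\lambda=c\,\sigma_\lambda$ for all
  $\lambda$.

  \medskip

  \noindent\textbf{Step 2.} \textit{The ratio is constant.}
  Taking $\lambda=\emptyset$ gives $\sigma_\emptyset\ne0$ and
  $c=e_0^h/\sigma_\emptyset$. Thus $c=p/q$ for coprime nonzero forms
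  $p,q\in S$, and
  $$q\,t_\lambda=p\,\sigma_\lambda\qquad\text{for all }\lambda.$$
  By unique factorization, $p$ divides every $t_\lambda$ and $q$
  divides every $\sigma_\lambda$. By \eqref{eq:t}, $p$ divides both
  $e_0^h$ and $e_k^h$, so $p$ is constant. At each point of $\P^k$
  some $k$ monomials form a basis of the fiber of $\Q_d$, so the
  $\sigma_\lambda$ have no common zero. Hence the scheme $V(q)$ is
  empty, and $q$ is constant too.
\end{proof}

\begin{ex}
  For $h=k=2$, the six pairs of cubic monomials have the following
  equations.
  $$
  \renewcommand{\arraystretch}{1.3}
  \begin{array}{c|cccccc}
    \lambda&\emptyset&(1)&(1,1)&(2)&(2,1)&(2,2)\\\hline
    U^{2,2}_\lambda&\{xy^2,y^3\}&\{x^2y,y^3\}&\{x^2y,xy^2\}&\{x^3,y^3\}&\{x^3,xy^2\}&\{x^3,x^2y\}\\
    t_\lambda&e_0^2&e_0e_1&e_0e_2&e_1^2-e_0e_2&e_1e_2&e_2^2
  \end{array}
  $$
  The two outer loci are double lines. The fact that they share no
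  component is what forces $p$ to be constant in Step 2.
\end{ex}

\begin{cor}\label{cor:Strata}
  For $h\ge1$ and any $U\subseteq\Mon_{h+k-1}$, the scheme $\D(U)$ is
  cut out by the forms $e_0^{h-\lambda_1}s_\lambda$ with
  $U^{h,k}_\lambda\supseteq U$. Two points of $(\P^1)^{[k]}$ lie in
  the same matroid stratum if and only if the same members of
  $\{e_0\}\cup\{s_\lambda:\lambda\text{ has at most $k$ parts}\}$
  vanish at them.
\end{cor}
\begin{proof}
  The first assertion combines Proposition \ref{prop:Reduce} with
  Theorem \ref{thm:Schur}, and it gives the ``if'' part of the
  second. For the converse, $V(e_0)=\D(U^{1,k}_\emptyset)$ and
  $V(s_\lambda)=\D(U^{\lambda_1,k}_\lambda)$ for
  $\lambda\ne\emptyset$, while $s_\emptyset=1$.
\end{proof}
\begin{rem}
  When one says that the Schur polynomials generate the stratification,
  $e_0$ is counted among them, as the degree-one homogenization of
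  $s_\emptyset$. It cannot be omitted: for $k=1$ the $s_\lambda$ are
  the powers of $x_1$, which do not distinguish $[1:0]$ from $[1:1]$.
\end{rem}

\section{Necklaces and the $T$-graph}\label{sec:Edges}
Let $\Bbbk=\C$ and $d>k$, and let $T=(\C^*)^2$ act on $(\A^2)^{[dk]}$
by scaling $x$ and $y$. We use the standard description of the
one-dimensional $T$-orbits with two limit points (see \cite{HM} and
\cite[Section~2]{MS}). They are the orbits of the nonmonomial ideals
$I$ that are homogeneous for some grading $\deg x=a>0$, $\deg y=b>0$,
and the limit points are the initial ideals of $I$ for the
lexicographic orders $x\succ y$ and $y\succ x$.

Suppose the limit points are $(x^k,y^d)$ and $(x^d,y^k)$. They have
the same Hilbert function, and comparing top degrees gives
$a(k-1)+b(d-1)=a(d-1)+b(k-1)$. So we may take $a=b=1$. Then $I_k$ is
spanned by one form, which involves both $x^k$ and $y^k$, and this
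determines which limit point belongs to which order. The orbits in
question therefore make up the following \textit{edge scheme} $E$. For
a $\C$-algebra $A$, an $A$-point of $E$ is a homogeneous ideal
$I\subseteq A[x,y]$ that has a monic Gr\"obner basis of forms with
leading terms $x^k,y^d$ for $x\succ y$, and another with leading terms
$y^k,x^d$ for $y\succ x$.

The next result is \cite[Theorem~5.11]{Sil}, stated without the two
limit points. The passage from roots to necklaces is Silversmith's
\cite[Example~2.14]{Sil}; the proof otherwise avoids the matroid
lemmas used there.

\begin{thm}\label{thm:Necklace}
  The edge scheme $E$ is isomorphic to
  $\D(\{x^d,y^d\})\cap\{e_0e_k\ne0\}$. Its $T$-orbits correspond
  bijectively to the $k$-element subsets of the group $\mu_d$ of $d$th
  roots of unity up to rotation, that is, to necklaces of $d$ beads of
  which $k$ are black and the rest white.
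\end{thm}
\begin{proof}
  For $x\succ y$, the only form with leading term $y^d$ is $y^d$
  itself, and two monic polynomials with coprime leading terms are
  always a Gr\"obner basis. So the first condition on $I$ says that
  $I=(g,y^d)$ for a form $g$ of degree $k$ whose $x^k$-coefficient is
  a unit. The second condition is symmetric, and $I_k=Ag$ because
  $d>k$. Thus the $A$-points of $E$ are the $A$-points $(g)$ of
  $\{e_0e_k\ne0\}$ with $(g,x^d)=(g,y^d)$. On this open set, division
  by $g$ shows that each of $x^d$ and $y^d$ belongs to some basis of
  $(A[x,y]/(g))_d$. Two such vectors span the same submodule exactly
  when their wedge product is zero. This proves the first assertion.

  For $A=\C$, the conditions say that $g$ divides $x^d-cy^d$ for some
  $c\ne0$. Equivalently, the roots of $g(x,1)$ form a set $zB$, with
  $z\in\C^*$ and $B$ a $k$-element subset of $\mu_d$. The torus acts
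  by rescaling the roots, and a scalar carrying one nonempty subset of
  $\mu_d$ to another must lie in $\mu_d$.
\end{proof}
By Corollary \ref{cor:Strata}, the equations of $E$ in
$\{e_0e_k\ne0\}$ are the Schur polynomials $s_\lambda$ with
$\lambda_1=d-k+1$ and $\lambda_k=0$.

\begin{thebibliography}{AFPRW19}

\bibitem[AFPRW19]{AFPRW}
M.~Aprodu, G.~Farkas, \c{S}.~Papadima, C.~Raicu, and J.~Weyman,
\textit{Koszul modules and Green's conjecture},
Invent. Math. \textbf{218} (2019). arXiv:1810.11635.

\bibitem[DJ05]{DJ}
C.~D'Andrea and G.~Jeronimo,
\textit{Subresultants and generic monomial bases},
J. Symbolic Comput. \textbf{39} (2005). arXiv:math/0301355.

\bibitem[Har77]{Har}
R.~Hartshorne, \textit{Algebraic Geometry},
Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[HM12]{HM}
M.~Hering and D.~Maclagan,
\textit{The $T$-graph of a multigraded Hilbert scheme},
Exp. Math. \textbf{21} (2012). arXiv:1110.1861.

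\bibitem[LY26]{LY}
Y.~Li and P.~Yuan,
\textit{Schur--Pl\"ucker geometry of the MDS locus for principal-ideal codes},
arXiv:2608.01146, 2026.

\bibitem[Mac95]{Mac}
I.~G. Macdonald, \textit{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem[MS21]{MS}
D.~Maclagan and R.~Silversmith,
\textit{The spine of the $T$-graph of the Hilbert scheme of points in the plane},
arXiv:2111.00819, 2021.

\bibitem[RS21]{RS}
C.~Raicu and S.~V Sam,
\textit{Hermite reciprocity and Schwarzenberger bundles},
arXiv:2106.04495, 2021.

\bibitem[Sil22]{Sil}
R.~Silversmith,
\textit{The matroid stratification of the Hilbert scheme of points on $\P^1$},
Manuscripta Math. \textbf{167} (2022). arXiv:1911.03569.

\end{thebibliography}
\end{document}
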